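# Warped cones beyond linearisable actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawicki and Wu proved that the warped cone of a free linearisable action of an a-T-menable group admits a fibred coarse embedding into Hilbert space. We weaken linearisability to a condition that allows exponentially growing derivatives and does not require an invariant measure. Under this condition, fibred embeddability is equivalent to a-T-menability of the action. We also find an obstruction in the derivative cocycle. Together these results decide embeddability for every free affine action on a compact quotient of a Lie group by a lattice, and they answer two questions of Sawicki and Wu in the negative.

## 1. Results

Throughout, $\Gamma$ is a group with a finite symmetric generating set $S$. It acts by Lipschitz homeomorphisms on a compact metric space $Y$, normalised to have diameter 1. The cone $\mathcal OY=(0,\infty)\times Y$ has the metric
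$$d((r,y),(r',y'))=|r-r'|+\min(r,r')\,d(y,y').$$
We call $r=\operatorname{ht}(x)$ the *height* of $x=(r,y)$. Roe's warped cone $\mathcal O_\Gamma Y$ [Roe] is the same set with the largest metric $d_\Gamma\le d$ such that $d_\Gamma(x,sx)\le1$ for $s\in S$.

Unless stated otherwise, embeddings are into real Hilbert spaces. Manifolds are closed, connected and Riemannian.

### Previous results

- If a free action preserves a probability measure and $\mathcal O_\Gamma Y$ has a fibred or asymptotic coarse embedding, then $\Gamma$ is a-T-menable [Roe, Sa, WW].
- If a free action is *linearisable* and $\Gamma$ is a-T-menable, then $\mathcal O_\Gamma Y$ has a fibred coarse embedding [SW, Theorem 3.2]. Linearisable means that $Y$ has an equivariant bi-Lipschitz embedding into an orthogonal representation. See [WW] for independent work. The later variants in [ZZ, DGWZ] also assume linearisability.
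- If the action is free and $\mathcal O_\Gamma Y$ embeds coarsely, then the action is a-T-menable [SW, Proposition 5.1].

Linearisability is restrictive, since it forces a common Lipschitz constant for all elements of $\Gamma$. Sawicki and Wu ask three questions about free actions [SW, §7]. To my knowledge they have remained open.

1. Does asymptotic embeddability of $\mathcal O_\Gamma Y$ imply a-T-menability of the action?
2. Does a-T-menability of the action imply fibred or asymptotic embeddability, provided that $\mathcal OY$ embeds?
3. Does this hold at least for Lipschitz actions of a-T-menable groups?

### New results

**Definition.** The action is *tame* if for every $\varepsilon\in(0,1)$ there are a quasi-invariant Borel probability measure $\mu$ on $Y$, an orthogonal representation $E$ of $\Gamma$, and unit vectors $\xi(x)\in L^2(Y,\mu)\otimes E$, defined for all $x\in\mathcal OY$ of large enough height, such that:

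- **(T1)** $\|\xi(x)-\xi(x')\|\le\varepsilon$ whenever $d(x,x')\le1/\varepsilon$;
- **(T2)** $\|s\,\xi(x)-\xi(sx)\|\le\varepsilon$ for $s\in S$;
- **(T3)** $\langle\xi(x),\xi(x')\rangle\to0$ uniformly as $d(x,x')\to\infty$.

Here $d$ is the unwarped metric, and $\Gamma$ acts on $L^2(Y,\mu)$ by the Koopman representation $U_\gamma f=(d\gamma_*\mu/d\mu)^{1/2}\,f\circ\gamma^{-1}$.

**Theorem A.** *For a free tame action, the following are equivalent:*

1. *$\mathcal O_\Gamma Y$ has a fibred coarse embedding;*
2. *$\mathcal O_\Gamma Y$ has an asymptotic coarse embedding;*
3. *the action is a-T-menable.*

So all three questions have positive answers for tame actions.

For smooth actions, tameness can be checked on the derivative. Let $\Gamma$ act by $C^1$ diffeomorphisms on a manifold $M$, and let $\mu$ be a quasi-invariant measure. Call the derivative *$\mu$-amenable* if there is a measurable family of probability measures $\beta_y$, on the spaces of complete flags in $T_yM$, such that
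$$D\gamma(y)_*\beta_y=\beta_{\gamma y}\qquad\text{for all $\gamma$ and $\mu$-almost all $y$.}$$

**Theorem B.** *The following actions are tame:*

*(a) uniformly Lipschitz actions for which $\mathcal OY$ embeds coarsely, including all linearisable actions;*

*(b) $C^1$ actions on manifolds whose derivative is $\mu$-amenable for every quasi-invariant probability measure $\mu$.*

Part (a) is a standard averaging argument. It shows that Theorem A contains [SW, Theorem 3.2].

Part (b) applies whenever $TM$ has an invariant Borel filtration whose successive quotients carry invariant Borel conformal structures: take the rotation-invariant measure on the flags of each quotient. For example, let $F_2$ act on $S^1\times SU(2)$, by any two $C^1$ diffeomorphisms on the first factor and freely by translations on the second. Its warped cone always has a fibred coarse embedding. The action is not linearisable if its derivatives are unbounded.

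The next theorem is a partial converse. It needs neither freeness nor an invariant measure.

**Theorem C.** *Let $\Gamma$ act by $C^1$ diffeomorphisms on a manifold $M$. If $\mathcal O_\Gamma M$ has a fibred or asymptotic coarse embedding, then the derivative is amenable with respect to the Riemannian volume.*

Say that a $C^1$ action has *constant derivative* $P\colon\Gamma\to GL_n(\mathbb R)$ if $D\gamma(y)=P(\gamma)$ in some continuous trivialisation of $TM$. Every action by affine maps on $G/\Lambda$, where $\Lambda$ is a cocompact lattice in a connected Lie group $G$, has constant derivative in the right-invariant framing.

**Theorem D.** *For a free action with constant derivative $P$, the following are equivalent:*

1. *$\mathcal O_\Gamma M$ has a fibred coarse embedding;*
2. *$\mathcal O_\Gamma M$ has an asymptotic coarse embedding;*
3. *$\Gamma$ is a-T-menable and the closure of $P(\Gamma)$ in $GL_n(\mathbb R)$ is amenable.*

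**Corollary E.** *There is a free, minimal, volume-preserving, real-analytic action of $F_2$ on a closed 3-manifold whose warped cone has neither a fibred nor an asymptotic coarse embedding. Hence Questions 2 and 3 have negative answers.*

For finitely presented groups, one implication of Theorem A survives without tameness.

**Proposition F.** *If $\Gamma$ is finitely presented, the action is free, and $\mathcal O_\Gamma Y$ has a fibred coarse embedding, then the action is a-T-menable.*

I do not settle Question 1 for general non-tame actions. For general $C^1$ actions there is also a gap between the conditions in Theorems B(b) and C; see the remark in Section 6.

## 2. Preliminaries

A *control function* is a non-decreasing unbounded function $[0,\infty)\to[0,\infty)$. A symmetric kernel $k$ that vanishes on the diagonal is *of negative type* if $\sum c_ic_jk(x_i,x_j)\le0$ whenever $\sum c_i=0$. Squared Hilbert distances are of negative type. By Schoenberg's theorem, if $k$ is of negative type then $e^{-tk}$ is positive definite for all $t>0$.

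A *fibred coarse embedding* of a metric space $X$ [CWY] consists of the following data, once every fibre is identified with a fixed Hilbert space $H$. There are a map $f\colon X\to H$ and control functions $\rho_\pm$. For each $\ell\in\mathbb N$ there are a bounded set $K_\ell$ and surjective isometries $t^z_x$ of $H$, defined for $z\notin K_\ell$ and $x$ in the closed ball $B(z,\ell)$. They satisfy:

- **(F1)** $\rho_-(d(x,x'))\le\|t^z_xf(x)-t^z_{x'}f(x')\|\le\rho_+(d(x,x'))$;
- **(F2)** $t^z_x(t^{z'}_x)^{-1}$ does not depend on $x\in B(z,\ell)\cap B(z',\ell)$.

An *asymptotic coarse embedding* [BGW] is a symmetric kernel $k$ on $X$, zero on the diagonal, with $\rho_-\circ d\le k\le\rho_+\circ d$. For each $\ell$ there must be a bounded set $K_\ell$ such that $k$ is of negative type on every subset of $X\setminus K_\ell$ of diameter at most $\ell$.

A function $h\colon\Gamma\times Y\to[0,\infty)$ is *of negative type at $y$* if
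$$(\gamma,\gamma')\longmapsto h(\gamma'\gamma^{-1},\gamma y)$$
is a kernel of negative type on $\Gamma$. The action is *a-T-menable* if some continuous proper $h$ is of negative type at every point.

Let $L\ge1$ be a Lipschitz constant for the generators, and write $d_r(y,y')=d_\Gamma((r,y),(r,y'))$. The bounded subsets of $\mathcal O_\Gamma Y$ are those of bounded height. The following lemma is standard [Roe, Sa].

**Lemma 1.**

*(a) For every $\gamma$ we have $d_\Gamma(x,x')\le|\gamma|+d(\gamma x,x')$.*

*(b) If $d_\Gamma(x,x')<R$, there is $\gamma$ with $|\gamma|<R$ and $d(\gamma x,x')\le RL^R$.*

*(c) If the action is free and $\gamma$ is fixed, then $d_r(y,\gamma y)=|\gamma|$ for all $y$ once $r$ is large enough.*

*Proof.* Part (a) is immediate.

The distance $d_\Gamma$ is the infimum of the lengths of chains made of $d$-steps and generator steps. Suppose a chain from $x$ to $x'$ uses the generators $s_1,\dots,s_m$ and $d$-steps of total length $a$. Then $d(s_m\cdots s_1x,x')\le L^ma$. This gives (b).

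If $d_r(y,\gamma y)<|\gamma|$, then (b) gives $\gamma'$ with $|\gamma'|<|\gamma|$ and $r\,d(\gamma'y,\gamma y)\le|\gamma|L^{|\gamma|}$. By freeness and compactness this is impossible for large $r$. ∎

**Lemma 2.** *Suppose $\mathcal O_\Gamma Y$ has a fibred or asymptotic coarse embedding. Then there are control functions $\rho_\pm$, heights $r_j\to\infty$, and symmetric kernels $k_j\ge0$ on $Y$ such that:*

- *$k_j$ factors through a finite Borel partition of $Y$;*
- *$\rho_-\circ d_{r_j}\le k_j\le\rho_+\circ d_{r_j}$ on pairs at $d_{r_j}$-distance at most $j$;*
- *$k_j$ is of negative type on sets of $d_{r_j}$-diameter at most $j$.*

*Proof.* Take $\ell=j+2$ and a level $r_j\ge j$ that misses $K_\ell$. In the asymptotic case, restrict $k$ to this level.

In the fibred case, use $\|t^z_xf(x)-t^z_{x'}f(x')\|^2$, where $z\notin K_\ell$ is any point with $x,x'\in B(z,\ell)$. By (F2) this does not depend on $z$. If there is no such $z$, use the value 0.

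In both cases, precompose with a Borel map $Y\to Y$ of finite range that moves points by at most $1/r_j$. This changes $d_{r_j}$ by at most 2, so the control functions can be adjusted independently of $j$. ∎

We use the following measurable form of a-T-menability.

> **(M)** For every quasi-invariant probability measure $\mu$ there are control functions $\rho_\pm$ and a Borel function $h$ such that, for $\mu$-almost every $y$, the function $h$ is of negative type at $y$ and $\rho_-(|\gamma|)\le h(\gamma,y)\le\rho_+(|\gamma|)$ for all $\gamma$.

**Lemma 3.** *For a free action, each of the three conditions in Theorem A implies (M).*

*Proof.* For condition 3 this follows from compactness of $Y$.

Otherwise take $k_j$ from Lemma 2 and put $h_j(\gamma,y)=k_j(y,\gamma y)$. By Lemma 1(c), for fixed $\gamma$ and large $j$ we have
$$\rho_-(|\gamma|)\le h_j(\gamma,\cdot)\le\rho_+(|\gamma|).$$
Pass to a subsequence along which each $h_j(\gamma,\cdot)$ converges weak\* in $L^\infty(\mu)$, and call the limit $h(\gamma,\cdot)$. The bounds pass to the limit.

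We have $h_j(\gamma'\gamma^{-1},\gamma y)=k_j(\gamma y,\gamma'y)$. So on any fixed finite subset of $\Gamma$, this kernel is of negative type for large $j$. Negative type is expressed by countably many linear equalities and inequalities. These pass to the limit, because composition with $\gamma$ is weak\* continuous on $L^\infty(\mu)$. ∎

## 3. Proof of Theorem A

By Lemma 3, it suffices to derive all three conditions from freeness, tameness and (M). The summations below follow the usual construction of coarse embeddings from fields of unit vectors [DG].

### Step 1. From the measurable function to a representation of $\Gamma$

We claim that for each $\varepsilon\in(0,1)$ there are unit vectors $\zeta(x)$ in an orthogonal representation of $\Gamma$, defined at all large heights, such that:

- **(Z1)** $\|\zeta(x)-\zeta(x')\|\le\varepsilon$ whenever $d(x,x')\le1/\varepsilon$;
- **(Z2)** $\|s\,\zeta(x)-\zeta(sx)\|\le2\varepsilon$ for $s\in S$;
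- **(Z3)** $\sup_{x,x'}|\langle\gamma\,\zeta(x),\zeta(x')\rangle|\to0$ as $|\gamma|\to\infty$.

Take $\mu$ and $\xi$ from the definition of tameness. Regard $\xi(x)$ as an $E$-valued function on $Y$, and let $u(x)\in L^2(\mu)$ be its pointwise norm. The $u(x)$ are non-negative unit vectors. They satisfy (T1) and (T2) for the Koopman representation.

Take $h$ from (M) for this $\mu$. Put $\varphi=e^{-th}$, with $t>0$ so small that $\varphi(s,\cdot)\ge1-\varepsilon^2$ almost everywhere for $s\in S$. On the algebraic direct sum $\bigoplus_\Gamma L^2(\mu)$, write $[\gamma,f]$ for $f$ placed in the summand $\gamma$, and define
$$\langle[\gamma,f],[\gamma',f']\rangle=\int_Y (U_\gamma f)(y)\,(U_{\gamma'}f')(y)\,\varphi(\gamma'^{-1}\gamma,\gamma^{-1}y)\,d\mu(y).$$

By Schoenberg's theorem, the last factor is a positive definite kernel in $(\gamma,\gamma')$ for almost every $y$. So the form is positive semidefinite. A change of variables shows that it is invariant under $g[\gamma,f]=[g\gamma,f]$. Separating and completing gives an orthogonal representation, into which $f\mapsto[e,f]$ is a linear isometry.

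Put $\zeta(x)=[e,u(x)]$. Then (Z1) holds. Since $u\ge0$,
$$\langle s\zeta(x),\zeta(sx)\rangle\ge(1-\varepsilon^2)\langle U_su(x),u(sx)\rangle\ge1-\tfrac32\varepsilon^2,$$
which gives (Z2). Finally, $|\langle\gamma\zeta(x),\zeta(x')\rangle|\le e^{-t\rho_-(|\gamma|)}$, which gives (Z3).

### Step 2. The action is a-T-menable

Let $\varepsilon\le1/4$, and fix a height $r$ at which $\zeta$ is defined. Take a finite partition of unity $(\chi_i)$ on $Y$ subordinate to balls $B(y_i,1/r)$. The map
$$v(y)=\sum_i\chi_i(y)\zeta(r,y_i)$$
is continuous, and $\|v(y)-\zeta(r,y)\|\le\varepsilon$.

Put $h_\varepsilon(\gamma,y)=\|\gamma v(y)-v(\gamma y)\|^2$. This function is continuous. It is of negative type at every point, because
$$h_\varepsilon(\gamma'\gamma^{-1},\gamma y)=\|\gamma^{-1}v(\gamma y)-\gamma'^{-1}v(\gamma'y)\|^2.$$

By (Z2) and the triangle inequality, $h_\varepsilon(\gamma,y)\le(4\varepsilon|\gamma|)^2$. By (Z3) and the bound $\|v(y)\|\ge3/4$, we have $h_\varepsilon(\gamma,\cdot)\ge1$ for all but finitely many $\gamma$. Hence $\sum_{k\ge2}h_{2^{-k}}$ is continuous, proper and of negative type. This proves condition 3.

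### Step 3. An almost equivariant map

For $k\ge1$, take $\xi_k$ and $\zeta_k$ for $\varepsilon=2^{-k}$, both defined at heights at least $r_k$, where $r_k\ge k$. Choose a $2^{-k}$-Lipschitz function $\theta_k\colon(0,\infty)\to[0,1]$ that vanishes up to $r_k$ and is eventually 1. Define
$$F(x)=\operatorname{ht}(x)\ \oplus\ \bigoplus_{k\ge1}\theta_k(\operatorname{ht}x)\,\big(\xi_k(x)\oplus\zeta_k(x)\big).$$
At each $x$ only finitely many terms are non-zero. The group acts on the target diagonally, and trivially on the first coordinate. The map $F$ has three properties.

**(a)** For each $R$, the quantity $\|F(x)-F(x')\|$ is bounded on $\{d(x,x')\le R\}$.

Indeed, a summand with $2^k\ge R$ changes by at most $\sqrt2(1+R)2^{-k}$. Each of the finitely many other summands changes by at most $2\sqrt2$.

**(b)** There is $C$ with $\|\gamma F(x)-F(\gamma x)\|\le C|\gamma|$.

For generators this follows from (T2) and (Z2). The triangle inequality gives the general case.

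**(c)** For each $N\in\mathbb N$ there is $R_N$ such that $\|\gamma F(x)-F(x')\|\ge N$ whenever both heights are at least $R_N$ and $|\gamma|+d(\gamma x,x')\ge R_N$.

To see this, use (Z3) to choose $a$ such that $\|\gamma\zeta_k(x)-\zeta_k(x')\|\ge1$ for $k\le N^2$ and $|\gamma|\ge a$. At large heights this settles the case $|\gamma|\ge a$. If $|\gamma|<a$, then (b) gives
$$\|\gamma F(x)-F(x')\|\ge\|F(\gamma x)-F(x')\|-Ca.$$
Apply (T3) to the first $\lceil(N+Ca)^2\rceil$ maps $\xi_k$. The right side is then at least $N$ once the heights and $d(\gamma x,x')$ are large.

### Step 4. The embeddings

This step is a variant of the covering arguments in [CWY, SW]. Put
$$\bar d(x,x')=\inf_\gamma\|\gamma F(x)-F(x')\|.$$
By Lemma 1(b) and properties (a) and (b), $\bar d$ is bounded where $d_\Gamma$ is bounded.

Conversely, suppose $\bar d(x,x')<N$. Then the two heights differ by less than $N$. Either both are at most $R_N+N$, or (c) and Lemma 1(a) give $d_\Gamma(x,x')<R_N$. In both cases $d_\Gamma(x,x')$ is bounded in terms of $N$. So there are control functions with
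$$\rho_-\circ d_\Gamma\le\bar d\le\rho_+\circ d_\Gamma.$$

By freeness, for each $\gamma\ne e$ we have $d(\gamma x,x)\to\infty$ uniformly as $\operatorname{ht}x\to\infty$. Together with (c), this gives
$$\inf_{\gamma\ne e}\|\gamma F(x)-F(x)\|\to\infty\qquad\text{as }\operatorname{ht}x\to\infty.$$
Fix $\ell$ and put $c=\rho_+(\ell)+1$. Choose a bounded set $K_\ell$ such that this infimum exceeds $4c$ on every warped ball $B(z,\ell)$ with $z\notin K_\ell$.

For $x$ in such a ball, there is a unique $t^z_x\in\Gamma$ with $\|t^z_xF(x)-F(z)\|<c$. Given $x,x'$ in the ball, put $p=t^z_xF(x)$ and $p'=t^z_{x'}F(x')$. Then $\|p-p'\|<2c$, whereas $\|\gamma p-p'\|>2c$ for $\gamma\ne e$. Therefore
$$\|t^z_xF(x)-t^z_{x'}F(x')\|=\bar d(x,x').\tag{1}$$
This gives (F1) with $f=F$.

If $x\in B(z,\ell)\cap B(z',\ell)$, then $\gamma=t^z_x(t^{z'}_x)^{-1}$ satisfies $\|\gamma F(z')-F(z)\|<2c$. At most one element of $\Gamma$ has this property, so (F2) holds. This proves condition 1.

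By (1), the kernel $\bar d^{\,2}$ is of negative type on each of these balls. It is therefore an asymptotic coarse embedding, which proves condition 2. ∎

## 4. Proof of Theorem B

### Part (a)

By the Arzelà–Ascoli theorem, the closure $G$ of the image of $\Gamma$ in $\operatorname{Homeo}(Y)$ is a compact group of uniformly bi-Lipschitz maps. In particular there is an invariant probability measure $\mu$.

Let $f$ be a coarse embedding of $\mathcal OY$. After a bounded perturbation, $f$ is Borel with countable range. The kernel
$$\psi(x,x')=\int_G\|f(gx)-f(gx')\|^2\,dg$$
is $\Gamma$-invariant, of negative type, and bounded above and below by control functions of $d(x,x')$.

Hence $e^{-t\psi(x,x')}=\langle v(x),v(x')\rangle$ for an equivariant map $v$ into the unit sphere of an orthogonal representation. For small $t$, the vectors $\xi(x)=1\otimes v(x)$ satisfy (T1)–(T3).

If $\iota$ is a linearisation, then the action is uniformly Lipschitz, and $(r,y)\mapsto(r,r\iota(y))$ is a bi-Lipschitz embedding of the cone. ∎

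### Part (b)

Let $n=\dim M$. Let $\mathrm{Fr}$ be the frame bundle, whose fibre $\mathrm{Fr}_y$ consists of the linear isomorphisms $A\colon\mathbb R^n\to T_yM$. Haar measure on $GL_n(\mathbb R)$ gives a measure $dA$ on each fibre. The maps $A\mapsto D\gamma\circ A$ preserve these measures. Norms of measures below are total variation norms.

Let $\mathcal C$ be the convex set of continuous, compactly supported functions $\nu\ge0$ on $\mathrm{Fr}$ with all fibre integrals equal to 1. Put
$$\Delta\nu(y)=\sum_{s\in S}\int_{\mathrm{Fr}_y}|\nu(Ds\circ A)-\nu(A)|\,dA.$$
For $\nu\in\mathcal C$ this is continuous in $y$, and it is convex in $\nu$.

**Step 1. For every $\eta>0$ there is $\nu\in\mathcal C$ with $\Delta\nu<\eta$ everywhere.**

The argument combines amenability of the action on flags [Zi] with the usual convexity passage from measurable to topological amenability [ADR].

Suppose there is no such $\nu$. Then the convex set $\{f\in C(M): f\ge\Delta\nu\text{ for some }\nu\in\mathcal C\}$ misses the open convex set $\{f<\eta\}$. The Hahn–Banach theorem gives a probability measure $\lambda$ with
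$$\int\Delta\nu\,d\lambda\ge\eta\qquad\text{for all }\nu\in\mathcal C.\tag{2}$$
Let $\mu$ be a convex combination of all the measures $\gamma_*\lambda$, with positive weights. It is quasi-invariant, so it has an equivariant family $(\beta_y)$ of measures on flags.

Choose a Borel orthonormal framing of $TM$. The matrices $Ds(y)$ then lie in a compact, $O(n)$-bi-invariant set $C\subset GL_n(\mathbb R)$. Let $Q$ be the upper triangular group, so that the flag manifold is $GL_n(\mathbb R)/Q$. Choose a Borel section $o$ from the flag manifold to $O(n)$. For $g\in C$ and any flag $\omega$,
$$o(g\omega)^{-1}g\,o(\omega)\in C\cap Q.$$

The group $Q$ is amenable. Reiter's property gives a probability measure on $Q$ that is moved by at most $\eta/(2|S|)$ under left translation by elements of $C\cap Q$. Convolve it on the right with any probability density on $GL_n(\mathbb R)$. The result is a density $p$ on $GL_n(\mathbb R)$ with the same property. Its left translates $p_\omega=o(\omega)p$ satisfy
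$$\|g\,p_\omega-p_{g\omega}\|_1\le\eta/(2|S|)\qquad(g\in C).\tag{3}$$
So $\nu_0(y,\cdot)=\int p_\omega\,d\beta_y(\omega)$ is a measurable family of probability densities. It satisfies $\Delta\nu_0\le\eta/2$ almost everywhere for $\mu$, and hence for $\lambda$.

Approximate $\nu_0$ by non-negative functions in $C_c(\mathrm{Fr})$, in the $L^1$ norm with base measure $\lambda+\sum_ss_*\lambda$. Add a small multiple of a fixed element of $\mathcal C$, and then normalise on each fibre. Normalising at most doubles the fibrewise $L^1$ distance to $\nu_0$. This produces $\nu\in\mathcal C$ with $\int\Delta\nu\,d\lambda<\eta$, contradicting (2).

**Step 2. Almost equivariant measures on small balls.**

Given $\varepsilon$, take $\nu$ from Step 1 with $\eta=\varepsilon^2/9$. Fix a continuous, compactly supported probability density $b$ on $\mathbb R^n$. For $v\in T_yM$ put
$$q_y(v)=\int_{\mathrm{Fr}_y}b(A^{-1}v)\,|\det A|^{-1}\,\nu(A)\,dA.$$
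This function is continuous and compactly supported on $TM$. As a probability measure, $q_y$ is the $\nu$-average of the measures $A_*b$. Hence
$$\|Ds(y)_*q_y-q_{sy}\|\le\Delta\nu(y)<\eta.\tag{4}$$

For $x=(r,y)$, let $m_x$ be the image of $q_y$ under $v\mapsto\exp_y(v/r)$. For large $r$ it is absolutely continuous. It is supported in $B(y,c/r)$, where $c$ does not depend on $x$.

We claim that there is $\delta\in(0,\eta]$ such that, at all large heights,
$$\|m_x-m_{x'}\|\le\eta\ \text{ if }d(x,x')\le\delta,\qquad\quad\|s_*m_x-m_{sx}\|\le\eta\ \text{ for }s\in S.\tag{5}$$

By compactness, it suffices to consider sequences $x_j=(r_j,y_j)$ and $x_j'=(r_j',y_j')$ with $r_j\to\infty$, $y_j\to y$ and $d(x_j,x_j')\to0$. Work in charts at $y$ and $sy$, and define the rescalings
$$Z_j(w)=r_j(w-y_j),\qquad Z_j^s(w)=r_j(w-sy_j).$$
Then, in the $C^1$ topology on compact sets:

- the maps $v\mapsto Z_j\exp_{y_j}(v/r_j)$, $v\mapsto Z_j\exp_{y_j'}(v/r_j')$ and $v\mapsto Z^s_j\exp_{sy_j}(v/r_j)$ converge to the identity;
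- the maps $Z^s_j\circ s\circ Z_j^{-1}$ converge to $Ds(y)$.

The change of variables formula and the continuity of $q$ now give convergence in norm. The rescalings of $m_{x_j}$ and $m_{x_j'}$ both converge to $q_y$. The rescalings of $s_*m_{x_j}$ and $m_{sx_j}$ converge to $Ds(y)_*q_y$ and $q_{sy}$ respectively. With (4), this proves (5).

**Step 3. The vectors.**

Now let $\mu$ be the normalised volume, and let $E=L^2(\mathbb R)$ with the trivial action. Put
$$\xi_0(r,y)=\big(dm_{(r,y)}/d\mu\big)^{1/2}\otimes\mathbf 1_{[r,r+1]}.$$
For probability densities we have $\|\sqrt f-\sqrt{f'}\|_2^2\le\|f-f'\|_1$. So (5) gives, at large heights,
$$\|\xi_0(x)-\xi_0(x')\|\le\sqrt\eta+\sqrt{2\delta}\le\varepsilon\ \text{ if }d(x,x')\le\delta,\qquad\|s\xi_0(x)-\xi_0(sx)\|\le\varepsilon.$$
Moreover, $\xi_0(x)$ and $\xi_0(x')$ have disjoint supports if $d(x,x')>1+2c$.

Multiplying all heights by a constant multiplies $d$ by that constant. Hence $\xi(r,y)=\xi_0(\varepsilon\delta r,y)$ satisfies (T1)–(T3). ∎

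## 5. Proof of Theorem C

We rescale the kernels of Lemma 2 at almost every point and take Fourier transforms on the tangent spaces. The use of almost invariant spectral measures comes from the theory of relative property (T) for semidirect products [Bu, Io, CT]. A related link between warped cones and semidirect products appears in Toyota's study of $SL_m(\mathbb Z)\curvearrowright\mathbb T^m$ [To].

**Set-up.** Choose finitely many disjoint open subsets of $M$, each relatively compact in a chart, whose union has full measure. Identify this union with a bounded open set $V\subset\mathbb R^n$, with Lebesgue measure. On $V$, the Riemannian and Euclidean norms of tangent vectors agree up to a factor $c\ge1$.

Take $k_j$, $r_j$ and $\rho_\pm$ from Lemma 2. Fix $t>0$ with $\tau:=t\rho_+(3)<1$. For $a,b\in S\cup\{e\}$, define a function on $V\times\mathbb R^n\times\mathbb R^n$ by
$$\Phi^{ab}_j(y,v,w)=\exp\Big(-t\,k_j\big(a(y+v/r_j),\,b(y+w/r_j)\big)\Big).$$
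Set it equal to 0 if $y+v/r_j$ or $y+w/r_j$ lies outside $V$.

Pass to a subsequence along which all these functions converge weak\* in $L^\infty$, to limits $\Phi^{ab}$. By Fatou's lemma, each limit lies almost everywhere between the pointwise lower and upper limits of its sequence.

**Step 1. Translation invariance.** Whenever $y$ and $y+u/r_j$ lie in $V$,
$$\Phi^{ab}_j(y,v+u,w+u)=\Phi^{ab}_j(y+u/r_j,v,w).$$
Test this against continuous compactly supported functions. Since $u/r_j\to0$, the limit $\Phi^{ab}$ is invariant under simultaneous translation of $v$ and $w$. So, almost everywhere,
$$\Phi^{ab}(y,v,w)=\kappa^{ab}(y,v-w)$$
for some Borel function $\kappa^{ab}$ with values in $[0,1]$.

**Step 2. Behaviour near zero.** Let $|v-w|<1/c$. For large $j$, the two arguments of $k_j$ are at $d_{r_j}$-distance at most 3. Hence
$$1-\tau\le\kappa^{ab}(y,u)\le1\qquad\text{for almost all $(y,u)$ with }|u|<1/c.\tag{6}$$

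**Step 3. Decay.** The derivative of a $C^1$ map vanishes almost everywhere on its zero set. Apply this to $\gamma-\mathrm{id}$ in coordinates. It follows that almost every $y$ has the following property: if $\gamma y=y$, then $D\gamma(y)=I$.

Fix such a $y$. Suppose that $d_{r_j}(y+v/r_j,\,y+w/r_j)<R$ for infinitely many $j$. By Lemma 1(b), a single $\gamma$ satisfies
$$r_j\,d\big(\gamma(y+v/r_j),\,y+w/r_j\big)\le RL^R$$
for infinitely many $j$. Then $\gamma y=y$, so $D\gamma(y)=I$. Letting $j\to\infty$ gives $|v-w|\le cRL^R$. Consequently, for each $R\in\mathbb N$,
$$\kappa^{ee}(y,u)\le e^{-t\rho_-(R)}\qquad\text{for almost all $(y,u)$ with }|u|>cRL^R.\tag{7}$$

**Step 4. Covariance.** For $y\in V\cap s^{-1}V$ put $\psi_{j,y}(v)=r_j\big(s(y+v/r_j)-sy\big)$. On compact sets and for large $j$,
$$\Phi^{ss}_j(y,v,w)=\Phi^{ee}_j\big(sy,\psi_{j,y}(v),\psi_{j,y}(w)\big).$$
The maps $\psi_{j,y}$ converge to $Ds(y)$ in $C^1$ on compact sets, locally uniformly in $y$. Their inverses converge to $Ds(y)^{-1}$ in the same sense.

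Multiply the identity by a continuous compactly supported test function. Change variables first in $v$ and $w$, and then in $y$. The resulting test functions for $\Phi^{ee}_j$, including the Jacobians, converge uniformly and have supports in a common compact set. So they converge in $L^1$, and we may pass to the limit. This gives
$$\kappa^{ss}(y,u)=\kappa^{ee}(sy,Ds(y)u)\qquad\text{almost everywhere.}\tag{8}$$

**Step 5. Spectral measures.** Fix $y$, and let $v$ range over a bounded set. The points $a(y+v/r_j)$ then form a set whose $d_{r_j}$-diameter is bounded independently of $j$. For large $j$, the kernel $e^{-tk_j}$ is positive definite on this set. Integrating against non-negative functions of $y$ and passing to the limit, we get
$$\sum_{a,b}\iint\kappa^{ab}(y,v-w)f_a(v)\overline{f_b(w)}\,dv\,dw\ge0$$
for almost every $y$ and all $f_a\in C_c(\mathbb R^n,\mathbb C)$. The null set can be chosen independently of the $f_a$, by using a countable $L^1$-dense family.

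By Bochner's theorem, an $L^\infty$ function of positive type on $\mathbb R^n$ agrees almost everywhere with the Fourier transform of a finite positive measure. By polarisation, for almost every $y$ there is a positive semidefinite matrix of finite complex measures $(\nu^{ab}_y)$ with
$$\kappa^{ab}(y,u)=\int e^{i\langle\alpha,u\rangle}\,d\nu^{ab}_y(\alpha)\qquad\text{for almost every }u.$$
These measures depend measurably on $y$, since Fourier transforms of $L^1$ functions are dense in $C_0(\mathbb R^n)$.

Write $\nu_y=\nu^{ee}_y$. Fourier transforms of finite measures are continuous, so (6), (7) and (8) have the following consequences for almost every $y$.

- Each total mass $\nu^{ab}_y(\mathbb R^n)$ lies in $[1-\tau,1]$.
- The transform $\hat\nu_y$ vanishes at infinity. Hence, for $u\ne0$,
$$\nu_y(u^\perp)=\lim_{T\to\infty}\frac1T\int_0^T\hat\nu_y(\theta u)\,d\theta=0.$$
- We have $\nu^{ss}_y=(Ds(y)^{\mathsf T})_*\nu_{sy}$.

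Let $p$, $q$ and $z$ be the densities of $\nu_y^{ee}$, $\nu_y^{ss}$ and $\nu_y^{es}$ with respect to a common dominating measure. Positivity gives $|z|^2\le pq$, so
$$(p-q)^2\le(p+q-2\operatorname{Re}z)(p+q+2\operatorname{Re}z).$$
The two factors are non-negative, with integrals at most $2\tau$ and 4. The Cauchy–Schwarz inequality yields
$$\|\nu_y-(Ds(y)^{\mathsf T})_*\nu_{sy}\|\le\sqrt{8\tau}.\tag{9}$$

**Step 6. Flags.** The measure $\nu_y$ vanishes on all proper linear subspaces. So $\nu_y^{\otimes n}$-almost every tuple $(\alpha_1,\dots,\alpha_n)$ is a basis of the cotangent space. Such a basis defines the complete flag
$$\ker\alpha_1\ \supset\ \ker\alpha_1\cap\ker\alpha_2\ \supset\ \cdots$$
in $T_yM$. Let $\beta^t_y$ be the image of $\nu_y^{\otimes n}$ on the flag manifold $\mathrm{Fl}$. Its mass lies in $[(1-\tau)^n,1]$, and (9) gives
$$\|Ds(y)_*\beta^t_y-\beta^t_{sy}\|\le n\sqrt{8\tau}.$$

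Now let $t\to0$, and take a weak\* cluster point $\beta$ of $\beta^t$ in the dual of $L^1(V;C(\mathrm{Fl}))$. It is a measurable family of probability measures. The operation $(\beta_y)\mapsto(Ds(y)^{-1}_*\beta_{sy})$ is the adjoint of a bounded operator on $L^1(V;C(\mathrm{Fl}))$, so it is weak\* continuous. Hence $\beta$ is equivariant under $S$, and therefore under $\Gamma$. ∎

## 6. Constant derivative and the counterexample

**Proof of Theorem D.** Let $H$ be the closure of $P(\Gamma)$.

Assume condition 3. Since $H$ is amenable, it fixes a probability measure on the flag manifold. This measure gives a constant equivariant family $(\beta_y)$, so the action is tame by Theorem B(b). Every action of an a-T-menable group is a-T-menable: take $h$ independent of $y$. Theorem A now gives conditions 1 and 2.

Assume condition 1 or 2. The trivialisation defines a finite volume $\mu$, equivalent to the Riemannian one, which we normalise. The element $\gamma$ multiplies $\mu$ by the constant $|\det P(\gamma)|$. This constant must be 1, so $\mu$ is invariant.

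Take $h$ from Lemma 3. Then $\gamma\mapsto\int h(\gamma,y)\,d\mu(y)$ is a proper function of negative type, so $\Gamma$ is a-T-menable.

Take $(\beta_y)$ from Theorem C. The average $\beta=\int\beta_y\,d\mu(y)$, formed in the given trivialisation, is invariant under $P(\Gamma)$ and hence under $H$.

It is classical that this makes $H$ amenable; here is a direct argument. The construction of the densities in (3) works for any compact set and any tolerance. The densities $\int p_\omega\,d\beta(\omega)$ are therefore almost invariant under any given compact subset of $H$. Their square roots are almost invariant vectors for $H$ in $L^2(GL_n(\mathbb R))$. This representation is a multiple of the regular representation of $H$, so $H$ is amenable. ∎

The same amenability condition governs the Haagerup property of $\mathbb R^n\rtimes\Gamma$ in the work of Cornulier and Valette [CV].

**Proof of Corollary E.** Let $\Lambda$ be a cocompact lattice in $G=SL_2(\mathbb R)$, and let $M=G/\Lambda$.

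For a non-trivial reduced word $w$, the function $(a,b)\mapsto\operatorname{tr}w(a,b)$ is real-analytic on the connected manifold $G^2$. It is not constant: it equals 2 at $(I,I)$, and its absolute value exceeds 2 at a Schottky pair. So its level sets are null.

The set $\operatorname{tr}\Lambda$ is countable. We can therefore choose $a$ elliptic and $b$ hyperbolic such that
$$\operatorname{tr}w(a,b)\notin\operatorname{tr}\Lambda\qquad\text{for every }w\ne1.$$
Then $\Gamma=\langle a,b\rangle$ is free of rank two, and no non-trivial element of $\Gamma$ is conjugate into $\Lambda$. Hence $\Gamma$ acts freely on $M$ by left translations. The action is real-analytic and preserves volume.

The element $a$ has infinite order, so the closure of $\langle a\rangle$ is a conjugate of $SO(2)$. This is a maximal proper closed subgroup of $G$, and it does not contain $b$. So $\Gamma$ is dense in $G$, and the action is minimal.

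The action has constant derivative $P=\operatorname{Ad}$. The closure of $P(\Gamma)$ is $\operatorname{Ad}G\cong PSL_2(\mathbb R)$, which is not amenable. By Theorem D, the warped cone has neither kind of embedding.

On the other hand, $F_2$ is a-T-menable, so the action is a-T-menable. The cone $\mathcal OM$ has a bi-Lipschitz embedding into a Euclidean space. All the hypotheses of Questions 2 and 3 therefore hold. ∎

**Remark.** The hypothesis of Theorem B(b) cannot be weakened to amenability for the volume alone. Let the group $\Gamma$ above act on the sphere $S^2$ of rays in $\mathbb R^2\oplus\mathbb R$, and diagonally on $M\times S^2$. This action is free.

Almost every ray passes through a point $(v,\pm1)$ with $v\ne0$. The line $\mathbb Rv$ gives a flag in the tangent plane of $S^2$, in the affine chart $v$. Its stabiliser is a Borel subgroup of $G$, which gives a flag $[\mathfrak b,\mathfrak b]\subset\mathfrak b\subset\mathfrak{sl}_2$. Concatenating these gives an equivariant flag almost everywhere on $M\times S^2$.

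However, $M\times\{\text{pole}\}$ is an equivariant Lipschitz retract of $M\times S^2$. So the warped cone contains a bi-Lipschitz copy of $\mathcal O_\Gamma M$ and has no asymptotic embedding. By Theorem A, the action is not tame.

## 7. Proof of Proposition F

Fix a finite presentation of $\Gamma$ on $S$, and let $\ell\ge3$ exceed the lengths of its relators. By Lemma 1(c), choose a level $r$ that misses $K_\ell$ and satisfies $d_r(y,\gamma y)=|\gamma|$ for $|\gamma|\le\ell$. Identify $Y$ with this level.

For $d_r(y,y')\le\ell$, let $T(y,y')=t^y_x(t^{y'}_x)^{-1}$ be the affine isometry given by (F2). Then
$$T(y,y')T(y',y'')=T(y,y'')\tag{10}$$
whenever the three points are pairwise within distance $\ell$. Put $p(y)=t^y_yf(y)$. By (F1), the distance $\|T(y,y')p(y')-p(y)\|$ lies between $\rho_-(d_r(y,y'))$ and $\rho_+(d_r(y,y'))$.

Compose the maps $T(sy,y)$ along words in $S$. By (10), a word $w$ of length at most $\ell$ gives $T(wy,y)$. In particular, relators give the identity. We obtain a cocycle $c\colon\Gamma\times Y\to\operatorname{Isom}(H)$ with $c(\gamma,y)=T(\gamma y,y)$ for $|\gamma|\le\ell$.

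Take a finite partition of unity $(\chi_i)$ subordinate to balls $B(y_i,1/r)$ in $Y$, and put
$$q(y)=\sum_i\chi_i(y)\,T(y,y_i)p(y_i),\qquad h_\ell(\gamma,y)=\|c(\gamma,y)q(y)-q(\gamma y)\|^2.$$
The function $h_\ell$ is of negative type at every point, because
$$h_\ell(\gamma'\gamma^{-1},\gamma y)=\|c(\gamma,y)^{-1}q(\gamma y)-c(\gamma',y)^{-1}q(\gamma'y)\|^2.$$

It is also continuous. Indeed, (10) shows that $T(y,y')q(y')\to q(y)$ as $y'\to y$. By induction on $|\gamma|$, it also shows that
$$T(\gamma y,\gamma y')\,c(\gamma,y')=c(\gamma,y)\,T(y,y')$$
for $y'$ close enough to $y$. Applying the isometry $T(\gamma y,\gamma y')$ to both points in the definition of $h_\ell(\gamma,y')$ gives $h_\ell(\gamma,y')\to h_\ell(\gamma,y)$.

Put $a=\rho_+(1)$. Since $\|q(y)-p(y)\|\le a$, we have
$$h_\ell(\gamma,y)^{1/2}\le3a|\gamma|\ \text{ for all }\gamma,\qquad h_\ell(\gamma,y)^{1/2}\ge\rho_-(|\gamma|)-2a\ \text{ for }|\gamma|\le\ell.$$
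Choose admissible scales $\ell_0<\ell_1<\cdots$ with $\rho_-(\ell_{j-1})\ge2a+2^j$. Then $h=\sum_{j\ge1}2^{-j}h_{\ell_j}$ is continuous and of negative type. It satisfies $h(\gamma,\cdot)\ge2^j$ when $\ell_{j-1}<|\gamma|\le\ell_j$, so it is proper. ∎
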